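\documentclass[english,12pt]{smfart}
\usepackage{amssymb}
\swapnumbers
\def\ord{\operatorname{ord}}
\def\GL{{\rm GL}}
\def\reg{{\rm reg}}
\def\11{{\mathbf 1}}
\def\NN{{\mathbf N}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{subsection}

\begin{document}
\title[Density and tangent cones]{A short proof of the density formula on $p$-adic tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cluckers, Comte and Loeser that the local density of a $p$-adic semi-algebraic or subanalytic set, or of a bounded constructible function, equals that of its tangent cone with multiplicities. We use cell decomposition and a comparison of volumes of projections, and need no Lipschitz decomposition, regular stratification or curve selection. Forey observed that only one of the two original definitions of the multiplicities is correct. We prove the theorem for that one, and also for the other after a ramification of the deformation parameter. The existence of densities and of distinguished tangent cones, and the local Cauchy-Crofton formula, come out of the same argument.
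\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the relation between the local density of a $p$-adic definable set and its tangent cone.

The question goes back to complex geometry. Lelong \cite{Lelong} showed that the normalized volume of an analytic set in a shrinking ball has a limit, and Thie \cite{Thie} computed this limit on the tangent cone, whose components have to be counted with multiplicities. Kurdyka and Raby \cite{KR} obtained both results for real subanalytic sets. Comte \cite{Comte} then expressed the real density as an average of densities of linear projections.

Cluckers, Comte and Loeser \cite{CCL} built the corresponding theory over a finite extension $K$ of $\QQ_p$. There the normalized volumes converge only along arithmetic progressions, and there is one tangent cone for each open subgroup $\Lambda$ of finite index in $K^\times$. Their analogue of Thie's formula is Theorem 3.6.2 of \cite{CCL} (we use the numbering of the arXiv version). Its proof rests on two substantial results: the piecewise Lipschitz continuity theorem of \cite{Lip}, and the genericity of Thom's condition $(a_f)$, which is derived from the existence of $(w_f)$-regular stratifications. They serve to show that the tangent cone of a graph of small slope is again such a graph. Forey's motivic version \cite{Forey} also goes through Lipschitz graphs and regular stratifications.

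The statement calls for some care. Two multiplicities appear in \cite{CCL}: $SC$, a density on the deformation to the tangent cone, and $CM$, a count of graphs. Forey \cite{Forey} pointed out that they differ, contrary to what is asserted there, and that $CM$ is the right one. In fact Theorem 3.6.2 of \cite{CCL}, read literally with $SC$, is false for the cusp (Example \ref{cusp}). Our main result, Theorem \ref{mt}, proves the formula with $CM$. It also proves the formula as originally written, for all constructible functions bounded near the point, once the deformation $x+\lambda z$ is replaced by $x+\lambda^Nz$ with $N$ large. No hypothesis is added on the set or on the function.

The idea is to compare volumes instead of tangent spaces. Cell decomposition shows that the volume of any linear image in $K^d$ of the dilates of a set converges to the volume of the image of the tangent cone (Lemma \ref{fibres}). For a graph of slope at most $1$, one projection computes the volume of the dilates. Near a smooth point of the cone, some projection computes the volume of the cone. Since projections never increase volume, this gives two opposite inequalities (Proposition \ref{key}). This argument replaces both the Lipschitz decomposition and the stratifications. Along the way we obtain distinguished tangent cones \cite[Theorem 5.6.1]{CCL}, and in section \ref{seccrofton} we deduce the local Cauchy-Crofton formula \cite[Theorem 6.2.1]{CCL}.

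No result proved in \cite{CCL}, \cite{Lip} or \cite{Forey} is used, but several ideas are borrowed. Cutting into graphs comes from \cite{KR}, and Lemma \ref{sheets} is an easy case of \cite[Proposition 1.5.3]{CCL}. The expansion in the proof of Lemma \ref{limit} is in the tradition of Denef \cite{D85} and is also used in \cite[\S 2.2]{CCL}. Taking limits of dilated measures is classical \cite{Fe}, \cite{Preiss}. Volumes of Hausdorff limits of real definable families are considered, for instance, in \cite{Gr}. The invariance argument in \ref{average} is that of \cite[Lemma 6.2.2]{CCL}; see also \cite{Forey2}.

\tableofcontents

\section{Preliminaries}

\subsection{Definable sets}
Let $R$ be the valuation ring of $K$, let $q$ be the cardinality of its residue field, and put $|t|=q^{-\ord t}$. Vectors and matrices carry the sup norm, and $B(x,k)=\{y : |y-x|\le q^{-k}\}$. The balls of $K^n$ are compact and open, there are countably many of them, and any two are nested or disjoint.

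Let $\cD$ be the set of open subgroups of finite index in $K^\times$. The group $P_r$ of $r$th powers belongs to $\cD$, and every $\Lambda\in\cD$ contains some $P_r$. ``For $\Lambda$ small enough'' means for all $\Lambda\in\cD$ contained in some $\Lambda_0\in\cD$. When a group $\Lambda$ is given, \emph{limits as $\lambda\to0$ are taken with $\lambda\in\Lambda$}.

Definable means either semi-algebraic throughout or globally subanalytic throughout, with parameters in $K$. We use the following basic facts; see \cite{vdD}, \cite{SvdD}, \cite{DvdD}, and also \cite{DHM}, \cite{CDL}.
\begin{enumerate}
\item[(D1)] Every definable surjection has a definable section.
\item[(D2)] Dimension is additive along definable maps with fibres of constant dimension. A definable subset of $K^m$ has dimension $m$ if and only if it has nonempty interior. One has $\dim(\overline Y\setminus Y)<\dim Y$ for $Y\ne\emptyset$. Discrete definable sets are finite, and the finite members of a definable family have bounded cardinality.
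\item[(D3)] A definable set $Y$ of dimension $\le d$ has a relatively open definable subset $Y_\reg$ which is an analytic submanifold of dimension $d$, possibly empty, with $\dim(Y\setminus Y_\reg)<d$. One can choose it so that a given definable map is analytic on it.
\end{enumerate}

The $\QQ$-algebra $\cC(Y)$ of \emph{constructible functions} is generated by the $|f|$ and $\ord f$, with $f:Y\to K^\times$ definable. It contains the characteristic functions of definable subsets. Functions are extended by zero when needed. We fix $1\le d\le n$, the case $d=0$ of our results being trivial.

\subsection{The canonical measure}
Let $Y\subset K^n$ be definable of dimension $\le d$. Its canonical measure $\mu_d$ (see \cite{Serre}) is given on $Y_\reg$ by $\max_I|dy_I|$, where $dy_I$ runs over the coordinate $d$-forms, and is zero on $Y\setminus Y_\reg$. Equivalently, in each tangent space $T$ the lattice $T\cap R^n$ has volume $1$. Thus $\mu_d$ is invariant under translations and $\GL_n(R)$, and a homothety of ratio $\lambda$ multiplies it by $|\lambda|^d$. On $K^d$ it is the Haar measure $du$. The words ``null'' and ``almost all'' refer to these measures.

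For a linear map $\pi:K^n\to K^d$ and a $d$-dimensional subspace $T$, let $J_\pi(T)=|\det\pi_{|T}|$, computed in a basis of $T\cap R^n$. For Borel functions $g\ge0$ one has
\begin{equation}\label{area}
\int_Y g(y)J_\pi(T_yY)\,d\mu_d(y)=\int_{K^d}\ \sum_{y\in Y\cap\pi^{-1}(u)}g(y)\,du .
\end{equation}
On the part of $Y_\reg$ where $J_\pi\neq0$, this is the change of variables formula. The rest of $Y$ has an image of dimension $<d$. Otherwise, by (D1)--(D3), $\pi$ would have an analytic section over an open set with values in the locus $J_\pi=0$, contradicting the chain rule. Note that, by \eqref{area}, $\pi$ sends null subsets of $Y$ to null sets.

We call $\pi$ a \emph{projection} if $\pi(R^n)=R^d$. In that case $J_\pi\le1$, so $\mu_d(\pi(Y))\le\mu_d(Y)$.

\begin{definition}
A \emph{sheet} is a subset of $K^n$ which, in some basis of $R^n$, is the graph of a definable analytic map $f:U\to K^{n-d}$, with $U$ open in $K^d$ and $|Df|\le1$.
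\end{definition}

For a graph, the condition $|Df|\le 1$ is equivalent to $J_\pi=1$, where $\pi$ is the projection on the first $d$ coordinates. So this projection maps the sheet bijectively onto $U$ and preserves measure. We do not require $f$ to be Lipschitz.

\begin{lem}\label{sheets}
Let $Y\subset K^n$ be definable of dimension $\le d$. If $z\in Y_\reg$, then $Y\cap B$ is a sheet for every small ball $B$ around $z$. Moreover, $Y$ is the disjoint union of finitely many sheets and a definable set of dimension $<d$.
\end{lem}

\begin{proof}
Choose $I$ with $|dy_I|$ maximal on $T_zY$. The corresponding coordinate projection $\pi_I$ satisfies $J_{\pi_I}=1$ at $z$, hence near $z$. The inverse function theorem gives the first assertion.

Now partition $Y_\reg$ according to the first such $I$. On each part the fibres of $\pi_I$ are discrete, hence of bounded cardinality. By repeated use of (D1), the part is a finite disjoint union of graphs of definable maps. After removing a set of dimension $<d$, these maps are analytic on open sets, and their graphs are sheets since $J_{\pi_I}=1$.
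\end{proof}

\subsection{Cell decomposition and limits}
Apart from (D1)--(D3), the only result on definable sets that we quote is the following. It is due to Denef \cite{D84}, \cite{D86} in the semi-algebraic case and to Cluckers \cite{Ccell} in the subanalytic case.

\begin{theorem}\label{cell}
Let $f:K^m\times K\to K^\times$ be definable. Then $K^m\times K$ has a finite partition into cells
$$\{(u,t) : u\in D,\ |\alpha(u)|\mathrel{\square_1}|t-c(u)|\mathrel{\square_2}|\beta(u)|,\ t-c(u)\in\xi P_r\}$$
on each of which $|f(u,t)|=|h(u)|\,|(t-c(u))/\xi|^{\ell/r}$. Here $D$ and the functions $c,h:K^m\to K$ and $\alpha,\beta:K^m\to K^\times$ are definable, $\xi\in K$, $\ell\in\ZZ$, $r\geq 1$, each $\square_i$ is $<$ or no condition, and the last factor is omitted if $\xi=0$.
\end{theorem}

\begin{lem}\label{limit}
Let $\psi\in\cC(K^m\times K)$ be bounded. There exist $\psi_0\in\cC(K^m)$ and $\delta>0$ such that, for $\Lambda$ small enough:
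\begin{enumerate}
\item[(a)] for every $u\in K^m$, $\psi(u,\lambda)\to\psi_0(u)$ as $\lambda\to0$;
\item[(b)] for almost every $u\in K^m$, one has $|\psi(u',\lambda)-\psi_0(u)|\le|\lambda|^\delta$ for all $(u',\lambda)\in K^m\times\Lambda$ close enough to $(u,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that every constructible $\psi$ has a finite expansion
\begin{equation}\label{exp}
\psi(u,\lambda)=\sum_{(a,s)\in\QQ\times\NN}h_{a,s}(u)\,|\lambda|^a(\ord\lambda)^s
\qquad(\lambda\in\Lambda,\ |\lambda|\le|\rho(u)|),
\end{equation}
with $\Lambda\in\cD$, $h_{a,s}\in\cC(K^m)$ and $\rho:K^m\to K^\times$ definable. The functions having such an expansion form an algebra, so it suffices to treat $|f|$ and $\ord f$.

Apply Theorem \ref{cell}, and let $\Lambda$ be the intersection of the groups $P_r$ that occur. Fix $u$ and a cell, and let $\lambda\in\Lambda$ be small. If $c(u)=0$, then $\lambda-c(u)$ lies in $P_r$ and is smaller in norm than $\alpha(u)$ and $\beta(u)$. If $c(u)\ne0$, it has the same norm and the same class modulo $P_r$ as $-c(u)$. Hence a single cell contains $(u,\lambda)$ for all small $\lambda\in\Lambda$, and
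$$|f(u,\lambda)|=|b(u)|\,|\lambda|^{a(u)}\qquad(\lambda\in\Lambda,\ |\lambda|\le|\rho(u)|),$$
with $b(u),\rho(u)\in K^\times$ and $a(u)$ in a fixed finite subset of $\QQ$. By (D1) we can choose $a,b,\rho$ definably. The claim follows.

Since $\psi$ is bounded, looking at the dominant term of \eqref{exp} shows that $h_{a,s}(u)=0$ unless $a>0$ or $a=s=0$. This gives (a) with $\psi_0=h_{0,0}$. By (D3), $|\rho|$ and the $h_{a,s}$ are constant near almost every $u$. This gives (b), for any $\delta>0$ less than all the positive exponents $a$.
\end{proof}

\section{Local densities and tangent cones}

In this section $X\subset K^n$ is definable of dimension $\le d$, and $x\in K^n$.

\subsection{Local densities}
For a Borel function $\varphi$ on $X$ which is bounded near $x$, and for $k$ large, put
$$\theta_k(\varphi)=q^{kd}\int_{X\cap B(x,k)}\varphi\,d\mu_d .$$
Suppose that this sequence converges along each residue class modulo some $e\ge1$. The mean of the $e$ limits is then the \emph{local density} $\Theta_d(\varphi)(x)$. One writes $\Theta_d(X)$ for $\Theta_d(\11_X)$. Normalizing on spheres instead of balls replaces $\theta_k$ by $(\theta_k-q^{-d}\theta_{k+1})/(1-q^{-d})$, which has the same mean.

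For example, if $\Lambda\in\cD$, $a\in K^\times$ and $u\in K^m$, then
\begin{equation}\label{coset}
\Theta_{m+1}(K^m\times a\Lambda)(u,0)=[K^\times:\Lambda]^{-1}.
\end{equation}
Indeed, here $\theta_k=q^k\mu_1(a\Lambda\cap B(0,k))$ is periodic in $k$, changing $a$ only shifts it, and its sum over all cosets is $1$.

\subsection{Deformation to the tangent cone}
Put $X_\lambda=\lambda^{-1}(X-x)$ for $\lambda\neq0$. For $\Lambda\in\cD$ and an integer $N\ge1$, let
$$D_N(X)=\{(z,\lambda)\in K^n\times\Lambda : x+\lambda^Nz\in X\}.$$
The \emph{tangent $\Lambda$-cone} $C_x^\Lambda(X)$ is the set of $z$ with $(z,0)\in\overline{D_1(X)}$; this agrees with \cite[\S\S 3.3, 3.5]{CCL}. In other words, $z$ lies in the cone when each ball around $z$ meets $X_\lambda$ for arbitrarily small $\lambda\in\Lambda$. The cone is closed, definable and stable under $\Lambda$, and its formation commutes with finite unions. As $D_N(X)$ is in definable bijection with $X\times\Lambda$, (D2) gives $\dim C_x^\Lambda(X)\le\dim X$.

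\subsection{Multiplicities}
Given a partition of $X$ into sheets $Y_j$ and a set of dimension $<d$, set
$$CM_x^\Lambda(X)=\sum_j\11_{C_x^\Lambda(Y_j)} .$$
This is the definition of \cite[\S 5.4]{CCL}, except that there the sheets have to be Lipschitz graphs.

For $\varphi\in\cC(X)$ bounded near $x$, define $\varphi_N$ on $D_N(X)$ by $\varphi_N(z,\lambda)=\varphi(x+\lambda^Nz)$, and set
$$\nu_x^{\Lambda,N}(\varphi)(z)=[K^\times:\Lambda]\ \Theta_{d+1}(\varphi_N)(z,0)\qquad(z\in C_x^\Lambda(X)).$$
This density exists by part (a) of Theorem \ref{mt} below, applied to $\varphi_N$. For $N=1$ one gets the specialization $\nu_x^\Lambda(\varphi)$ of \cite[\S 3.6]{CCL}, which is written $SC_x^\Lambda(X)$ when $\varphi=\11_X$. The next computation illustrates Forey's observation, and shows that $N=1$ cannot be allowed in general.

\begin{example}\label{cusp}
Let $X=\{(u,v)\in K^2: v^2=u^3\}$, $x=0$ and $\Lambda\subset P_2$. Put $i=[K^\times:P_2]\ge4$. Near $0$, the first coordinate maps $X\setminus\{0\}$ two-to-one onto $P_2$, preserving the norm and, locally, the measure. So $\Theta_1(X)(0)=2/i$. The tangent cone is $(P_2\cup\{0\})\times\{0\}$.

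Let $a\in P_2$. Near $(a,0,0)$, the set $D_1(X)$ is the graph $\lambda=v^2/u^3$ over the set where $v^2\in a^3\Lambda$. The projection to $(u,v)$ preserves the measure and the distance to the base point. The condition on $v$ defines a coset of a subgroup of index $[P_2:\Lambda]$ in $K^\times$. By \eqref{coset},
$$SC_0^\Lambda(X)(a,0)=\frac{[K^\times:\Lambda]}{[P_2:\Lambda]}=i,
\qquad\text{so}\qquad \Theta_1(SC_0^\Lambda(X))(0)=1\ne \frac2i .$$
\end{example}

We can now state the main result.

\begin{theorem}\label{mt}
Let $X\subset K^n$ be definable of dimension $\le d$, let $x\in K^n$, and let $\varphi\in\cC(X)$ be bounded near $x$. For $\Lambda$ small enough, the cone $C=C_x^\Lambda(X)$ does not depend on $\Lambda$, and the following hold.
\begin{enumerate}
\item[(a)] There is a bounded $\Lambda$-invariant function $\nu\in\cC(C)$ such that, for every ball $B\subset K^n$,
\begin{equation}\label{weak}
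\lim_{\lambda\to0}\int_{X_\lambda\cap B}\varphi(x+\lambda y)\,d\mu_d(y)=\int_{C\cap B}\nu\,d\mu_d .
\end{equation}
The densities $\Theta_d(\varphi)(x)$ and $\Theta_d(\nu)(0)$ exist and are equal.
\item[(b)] If $\varphi=\11_X$, then $\nu=CM_x^\Lambda(X)$ almost everywhere. Hence
$$\Theta_d(X)(x)=\Theta_d(CM_x^\Lambda(X))(0).$$
\item[(c)] For all large enough $N$, $\nu=\nu_x^{\Lambda,N}(\varphi)$ almost everywhere. Hence
$$\Theta_d(\varphi)(x)=\Theta_d(\nu_x^{\Lambda,N}(\varphi))(0).$$
\end{enumerate}
\end{theorem}

In (b) the partition into sheets is arbitrary, and is fixed before $\Lambda$. Since \eqref{weak} determines $\nu$ almost everywhere, the multiplicities are independent of all choices, up to a null set.

\section{Distinguished tangent cones and proof of Theorem \ref{mt}}

\subsection{Distinguished tangent cones}
Call $\Lambda$ \emph{adapted} to $X$ if, for every $x\in K^n$, every ball $B$, every linear map $\pi:K^n\to K^d$ and every $u\in K^d$, the condition
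\begin{equation}\label{cond}
u\in\pi(X_\lambda\cap B)
\end{equation}
is either true for all small $\lambda\in\Lambda$ or false for all small $\lambda\in\Lambda$.

\begin{lem}\label{adapted}
Every small enough $\Lambda$ is adapted to $X$. If $\Lambda$ is adapted, then $C_x^{\Lambda'}(X)=C_x^\Lambda(X)$ for all $x$ and all $\Lambda'\subset\Lambda$ in $\cD$.
\end{lem}

\begin{proof}
Write $B=z+tR^n$. Then \eqref{cond} is a definable condition on $(x,z,t,\pi,u,\lambda)$. Lemma \ref{limit}(a), applied to its characteristic function, gives the first assertion. For the second, take $\pi=0$ and $u=0$: a ball which meets $X_\lambda$ for arbitrarily small $\lambda\in\Lambda$ meets it for all small $\lambda\in\Lambda$, in particular for those in $\Lambda'$.
\end{proof}

From now on we assume $x=0$. We take $\Lambda$ adapted to each of the finitely many sets $Y$ under discussion, and write $C(Y)=C_0^\Lambda(Y)$. Multiplying $\varphi$ by the characteristic function of a small ball around $0$, we also assume that $\varphi$ is bounded.

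\subsection{Linear images}
\begin{lem}\label{fibres}
Let $Y\subset K^n$ be definable and let $\pi:K^n\to K^d$ be linear. For almost every $u\in K^d$, one has, for every ball $B$,
$$\lim_{\lambda\to0}\11_{\pi(Y_\lambda\cap B)}(u)=\11_{\pi(C(Y)\cap B)}(u).$$
Consequently $\mu_d(\pi(Y_\lambda\cap B))\to\mu_d(\pi(C(Y)\cap B))$.
\end{lem}

\begin{proof}
As there are countably many balls, we may fix $B$. Let $\psi(u,\lambda)=\11_{\pi(Y_\lambda\cap B)}(u)$. Its limit $\psi_0(u)\in\{0,1\}$ exists because $\Lambda$ is adapted.

If $\psi_0(u)=1$, the compact set $B\cap\pi^{-1}(u)$ meets $Y_\lambda$ for all small $\lambda\in\Lambda$, so it meets $C(Y)$.

For the converse, shrink $\Lambda$ so that Lemma \ref{limit}(b) applies to $\psi$. This changes neither $\psi_0$ nor $C(Y)$. Let $u=\pi(z)$ with $z\in C(Y)\cap B$. There are $\lambda_i\to0$ in $\Lambda$ and $y_i\in Y_{\lambda_i}\cap B$ with $y_i\to z$. Thus $\psi(\pi(y_i),\lambda_i)=1$ and $(\pi(y_i),\lambda_i)\to(u,0)$. Unless $u$ lies in the null set excluded in Lemma \ref{limit}(b), this forces $\psi_0(u)=1$.

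The last assertion follows by dominated convergence.
\end{proof}

\subsection{The tangent cone of a sheet}
The following proposition is the geometric heart of the proof.

\begin{prop}\label{key}
Let $Y$ be a sheet with projection $\pi$, and let $C=C(Y)$. Then $J_\pi=1$ almost everywhere on $C$, and almost every fibre of $\pi_{|C}$ has at most one point.
\end{prop}

\begin{proof}
Each $Y_\lambda$ is a sheet with projection $\pi$. So, by Lemma \ref{fibres}, for every ball $B$,
$$m(B):=\lim_{\lambda\to0}\mu_d(Y_\lambda\cap B)=\mu_d(\pi(C\cap B))<\infty .$$
Suppose that $B'$ is a ball for which $C\cap B'$ is a sheet, say with projection $\pi'$. The same lemma, now applied to $\pi'$, gives
$$\mu_d(C\cap B')=\mu_d(\pi'(C\cap B'))=\lim_{\lambda\to0}\mu_d(\pi'(Y_\lambda\cap B'))\le m(B').$$
By Lemma \ref{sheets}, the balls $B'\subset B$ of this kind cover $C_\reg\cap B$. The maximal ones are disjoint, so the sum of $m(B')$ over any finite number of them is at most $m(B)$. Hence $\mu_d(C\cap B)\le m(B)$. Together with \eqref{area}, this yields
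\begin{align*}
\mu_d(C\cap B)\le\mu_d(\pi(C\cap B))&\le\int_{K^d}\#\bigl(C\cap B\cap\pi^{-1}(u)\bigr)\,du\\
&=\int_{C\cap B}J_\pi\,d\mu_d\le\mu_d(C\cap B).
\end{align*}
All these terms are therefore equal and finite. Since $B$ is arbitrary, both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{mt}: parts (a) and (b)}
First let $Y\subset X$ be a sheet with projection $\pi$, and let $\sigma:U\to Y$ be the inverse of $\pi_{|Y}$. Put $\psi(u,\lambda)=\varphi(\sigma(\lambda u))$ if $\lambda u\in U$, and $\psi(u,\lambda)=0$ otherwise. The limit $\psi_0$ given by Lemma \ref{limit} is constructible and bounded. It is $\Lambda$-invariant because $\psi$ depends only on $\lambda u$. Define $\nu_Y=\psi_0\circ\pi$ on $C(Y)$. Then
\begin{align*}
\int_{Y_\lambda\cap B}\varphi(\lambda y)\,d\mu_d(y)&=\int_{\pi(Y_\lambda\cap B)}\psi(u,\lambda)\,du\\
&\longrightarrow\int_{\pi(C(Y)\cap B)}\psi_0(u)\,du=\int_{C(Y)\cap B}\nu_Y\,d\mu_d .
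\end{align*}
The limit comes from Lemma \ref{fibres} and dominated convergence. The last equality comes from Proposition \ref{key} and \eqref{area}.

Proposition \ref{key} and \eqref{area} also show that null subsets of $K^d$ have null preimage in $C(Y)$. So Lemma \ref{limit}(b) gives, for almost all $z\in C(Y)$,
\begin{equation}\label{value}
\varphi(\lambda y)\longrightarrow\nu_Y(z)\quad\text{as }(y,\lambda)\to(z,0)\text{ in }D_1(Y).
\end{equation}
In particular $\nu_Y=1$ almost everywhere on $C(Y)$ when $\varphi=\11_X$.

Now partition $X$ into sheets $Y_j$ and a set $Z$ of dimension $<d$. The sets $Z_\lambda$ and $C(Z)$ are null, so \eqref{weak} holds with $\nu=\sum_j\nu_{Y_j}$. For $\varphi=\11_X$ this function equals $CM_0^\Lambda(X)$ almost everywhere.

Finally choose $\tau\in\Lambda$ with $e=\ord\tau>0$. For $B=B(0,k)$ and $\lambda=\tau^j$, formula \eqref{weak} reads
\begin{equation}\label{theta}
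\lim_{j\to\infty}\theta_{k+ej}(\varphi)=\theta_k(\nu).
\end{equation}
Hence $\theta_k(\nu)$ is $e$-periodic, and the two densities exist and are equal. \qed

\subsection{Proof of Theorem \ref{mt}: part (c)}
It remains to recognize $\nu$ as a density on $D_N(X)$. The set $D_N(Z)$ has dimension $\le d$, and $(z,0)\notin\overline{D_N(Y_j)}$ if $z\notin C(Y_j)$. By additivity we may therefore assume that $X$ is a sheet, the graph of $f:U\to K^{n-d}$. Then $X_\lambda$ is the graph of $f_\lambda(u)=\lambda^{-1}f(\lambda u)$.

Choose a definable $g:\pi(C)\to K^{n-d}$ whose graph lies in $C$. By Proposition \ref{key} and (D3), almost every $z\in C$ has the form $(u,g(u))$, with $g$ analytic near $u$ and $|Dg(u)|\le1$, and we may discard any null set of points $u$. By Lemma \ref{fibres} we may thus assume that $f_\lambda(u)$ is defined for small $\lambda\in\Lambda$ and tends to $g(u)$.

Apply Lemma \ref{limit} to the constructible function
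$$\chi(u,\lambda)=\min\Bigl\{1,\ \max\bigl(|f_\lambda(u)-g(u)|,\ |\lambda\,\partial_\lambda f_\lambda(u)|\bigr)\Bigr\},$$
taken to be $1$ where this expression is undefined. We claim that $\chi_0(u)=0$ for $u$ as above. Otherwise $|\partial_\lambda f_\lambda(u)|\ge c/|\lambda|$, with $c>0$, on a set $\Lambda\cap B(0,k)$ on which $f_\lambda(u)$ is bounded. Some component $h$ of $\lambda\mapsto f_\lambda(u)$ then has $\int|h'|\,d\lambda=\infty$ over this set. But this integral equals
$$\int_K\#\{\lambda\in\Lambda\cap B(0,k) : h(\lambda)=w,\ h'(\lambda)\ne0\}\,dw,$$
which is finite, since $h$ is bounded and the integrand is bounded by (D2). This proves the claim.

Let $\delta$ be given by Lemma \ref{limit} for $\chi$, and let $N\ge1/\delta$. By part (b) of that lemma, for almost all $z=(u,g(u))$, the map $F(u',\lambda)=f_{\lambda^N}(u')$ is defined for all $(u',\lambda)\in K^d\times\Lambda$ near $(u,0)$, and there
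$$|\partial_{u'}F|\le1,\qquad|\partial_\lambda F|\le|\lambda|^{N\delta-1}\le1,\qquad|F(u',\lambda)-g(u)|\le\max(|u'-u|,|\lambda|).$$
Now $D_N(X)$ is the graph of $F$. So, for $k$ large, the projection to $(u',\lambda)$ is a measure preserving bijection
$$D_N(X)\cap B((z,0),k)\longrightarrow(K^d\times\Lambda)\cap B((u,0),k).$$
By \eqref{value} we may assume that $\varphi_N$ tends to $\nu(z)$ at $(z,0)$. Then \eqref{coset} gives $\Theta_{d+1}(\varphi_N)(z,0)=\nu(z)/[K^\times:\Lambda]$, as required. \qed

\section{The local Crofton formula}\label{seccrofton}

We keep $X$, $\varphi$, $C$, $\nu$ and $x=0$ as above.

\subsection{Local direct images}
Let $G$ be the Grassmannian of $(n-d)$-dimensional subspaces of $K^n$, with its $\GL_n(R)$-invariant probability measure $dV$. For $V\in G$, let $\pi_V$ be a projection with kernel $V$. It is unique up to $\GL_d(R)$, which does not affect densities.

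Let $\Omega=\{V\in G : V\cap C\subset\{0\}\}$. The image of $C\setminus\{0\}$ in $\PP^{n-1}(K)$ has dimension $<d$, and containing a given line is a condition of codimension $d$ on $V$. Hence $G\setminus\Omega$ has smaller dimension than $G$, and is null.

For a projection $\pi$, let $\pi_!\varphi(u)$ be the sum of $\varphi$ over $X\cap\pi^{-1}(u)$ if this set is finite, and $0$ otherwise. By (D1) and (D2), almost all fibres are finite and $\pi_!\varphi$ is a bounded constructible function.

\begin{lem}\label{direct}
Let $V\in\Omega$ and $\pi=\pi_V$. The germ at $0$ of $\pi_!(\varphi\11_{B(0,k)})$ is independent of $k$ for $k$ large. Denoting it by $\pi_{!,0}\varphi$, one has
$$\Theta_d(\pi_{!,0}\varphi)(0)=\Theta_d(\pi_!\nu)(0).$$
\end{lem}

\begin{proof}
There is a constant $c$ with $|y|\le c|\pi(y)|$ for all $y\in X$ near $0$. Otherwise there would be nonzero $y_i\to0$ in $X$ with $|\pi(y_i)|/|y_i|\to0$. Rescaled by powers of $\tau$ to have norm in $(q^{-e},1]$, they would accumulate at a nonzero point of $C\cap V$. The first assertion follows. Shrinking $X$, we may assume that the inequality holds on all of $X$.

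By (D1), (D2) and Lemma \ref{sheets}, we can partition $X$ into a set of dimension $<d$ and sheets $Y$ on each of which almost all fibres of $\pi$ have at most one point. Shrink $\Lambda$ accordingly, choose $\tau$ in the new group, and let $\lambda$ run over the sequence $\tau^j$.

Fix such a sheet $Y$, and take $u$ outside a suitable null set. The fibres $Y_\lambda\cap\pi^{-1}(u)$ have at most one point and lie in a fixed ball. If $u\notin\pi(C(Y))$, they are eventually empty, by Lemma \ref{fibres}. If $u=\pi(z)$ with $z\in C(Y)$, the same lemma shows that they eventually consist of a point $y_\lambda$ tending to $z$. In that case $z$ is unique, and $\varphi(\lambda y_\lambda)\to\nu_Y(z)$ by \eqref{value}, since null sets have null images.

Summing over the sheets, we get $\pi_!\varphi(\lambda u)\to\pi_!\nu(u)$ for almost all $u$. By dominated convergence, \eqref{theta} holds for $\pi_!\varphi$ and $\pi_!\nu$.
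\end{proof}

\subsection{Averaging over the Grassmannian}\label{average}
\begin{theorem}
Let $X\subset K^n$ be definable of dimension $\le d$, and let $\varphi\in\cC(X)$ be bounded near $0$. Then
$$\Theta_d(\varphi)(0)=\int_\Omega\Theta_d(\pi_{V!,0}\varphi)(0)\,dV .$$
\end{theorem}

\begin{proof}
By Theorem \ref{mt}(a) and Lemma \ref{direct}, we must show that $\Theta_d(\nu)(0)$ is the average of the $\Theta_d(\pi_{V!}\nu)(0)$.

Let $\tau\in\Lambda$ have valuation $e>0$, and put $\gamma=e(1-q^{-d})$. Computing the density on spheres gives
\begin{equation}\label{fund}
\gamma\,\Theta_d(\nu)(0)=\int_E\nu(z)\,|z|^{-d}\,d\mu_d(z),\qquad E=\{z\in C : q^{-e}<|z|\le1\}.
\end{equation}
Let $V\in\Omega$. The same formula for the $\Lambda$-invariant function $\pi_{V!}\nu$, followed by \eqref{area}, gives
$$\gamma\,\Theta_d(\pi_{V!}\nu)(0)=\int_{E_V}\nu(z)\,|\pi_V(z)|^{-d}J_{\pi_V}(T_zC)\,d\mu_d(z),$$
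where $E_V=\{z\in C : q^{-e}<|\pi_V(z)|\le1\}$. Both $E$ and $E_V$ are fundamental domains for $\tau^\ZZ$ acting on $C\setminus\{0\}$, and the measure being integrated is $\tau$-invariant. So we may replace $E_V$ by $E$.

For a $d$-dimensional subspace $T$ and $z\in T\setminus\{0\}$, put
$$\kappa(z,T)=\int_G\frac{|z|^d}{|\pi_V(z)|^d}\,J_{\pi_V}(T)\,dV\in[0,\infty].$$
This depends only on the flag $Kz\subset T$. It is invariant under $\GL_n(R)$, which acts transitively on such flags, so it is a constant $\kappa$. Moreover $z\in T_zC$ for $z\in C_\reg$, because $C$ is stable under the open group $\Lambda$. For $\nu\ge0$, Tonelli's theorem and \eqref{fund} therefore give
$$\int_\Omega\Theta_d(\pi_{V!}\nu)(0)\,dV=\kappa\,\Theta_d(\nu)(0).$$
Taking for $C$ a $d$-dimensional subspace and $\nu=1$ shows that $\kappa=1$. The general case follows by writing $\nu=(\nu+M)-M$ for a large integer $M$.
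\end{proof}

\end{document}
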